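# A Threshold Theorem for Logical Randomized Benchmarking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponential decay used in logical randomized benchmarking was derived for gate-independent noise and a syndrome register that is reset after every gate. Fault-tolerant circuits generally have neither property. We derive the decay from assumptions on the physical circuit alone. Suppose that each qubit receives a random Pauli gate once per round and that the physical noise is below a constant threshold. Then the survival probability is a single exponential, up to a correction that is exponentially small in both the distance and the sequence length. The noise may be coherent and gate dependent, even on the random Pauli gates, and the whole syndrome history is decoded at once by minimum weight. The decay constant gives the fidelity lost per gate in long logical circuits.

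## 1 Introduction

An error-corrected processor is judged by its error rate per logical gate. Logical randomized benchmarking (LRB) measures this rate by fitting the survival probability of random logical Clifford sequences to $A_Lp_L^m+B_L$. It was introduced by Combes, Granade, Ferrie and Flammia [1] and has since been used in experiments [2, 3]. The derivation in Ref. [1] reduces LRB to ordinary randomized benchmarking (RB) [4]. It requires noise that is independent of the logical gate and a syndrome register that is refreshed after each gate.

Fault-tolerant circuits rarely meet these conditions. Different gates are different circuits, noisy syndrome extraction leaves residual errors, and decoders combine the syndromes of many gates [5, 6]. Memory in the syndrome register is known to cause non-exponential decays and non-Markovian logical dynamics [7–9].

Here we prove that the exponential decay nevertheless holds below a threshold, provided that a layer of random physical Pauli gates is added to each round. The threshold is independent of the code size, the number of logical qubits and the sequence length. We assume bounded-degree stabilizer circuits, a minimum-weight decoder, and weak local noise that is Markovian and time independent at the physical level. We assume no syndrome reset, no Pauli noise model, and no gate independence at either the logical or the physical level.

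The closest earlier result is due to Kwiatkowski *et al.* [10]. They prove approximate exponential decay for repeated error correction cycles with Pauli noise, a symmetry or randomization of the syndrome extraction, and single-cycle infidelity at most $1/64$. Each cycle must be decoded separately. They leave decoders that use earlier cycles as an open problem, and they anticipate an extension to LRB. We treat such decoders together with logical gates and non-Pauli noise, although our numerical condition on the noise is much stricter than theirs.

Two other lines of work are related. The theory of gate-dependent RB [11, 12] needs the implemented maps to be close to a group representation. A large error-corrected gate almost always contains faults, so it is far from its noiseless version, and under joint decoding it has no logical channel of its own. Threshold theorems for stochastic noise [5, 13, 14], and recent ones for coherent and general noise [15–17], bound the failure probability from above. Such bounds grow linearly with the circuit length and do not determine the shape of the decay.

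Our proof borrows several tools. Pauli frame randomization comes from Refs. [18, 19], and related descriptions of twirling through teleportation and Choi states appear in Refs. [20, 21]. We also use the fault expansion of Ref. [22], the cluster counting of Refs. [13, 14], a percolation argument in the style of Ref. [23], and the standard notion of a polymer gas [24].

Section 2 defines the model, and Section 3 gives the protocol and the theorem. Section 4 describes circuits that the theorem covers and shows what can go wrong without the random Pauli gates. The proof is in the Appendix.

Calligraphic letters denote maps on operators, and $\mathbb E$ denotes expectation. The code has $k$ logical qubits, and $D=2^k$. Paulis modulo phase are written additively, and $\langle P,Q\rangle$ is $1$ if $P$ and $Q$ anticommute and $0$ otherwise.

## 2 Faults and Logical Fidelity

Fix a stabilizer code, a set of stabilizer generators, and a Clifford factorization $\mathcal H_L\otimes\mathcal H_S$ into logical and syndrome spaces. Circuits are built from *stages*. A stage does the following in order:

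1. It prepares some ancillas in $|0\rangle$.
2. It applies one or more layers of one- and two-qubit Clifford gates, where idles count as gates.
3. It measures some qubits in the $Z$ basis and discards them.
4. It applies an independent, uniformly random Pauli gate to each remaining qubit.

A round of syndrome extraction is a typical stage. The gates, measurements and random Pauli gates are called *locations*. The measurement outcomes and the labels of the random Paulis form the *record*.

Each logical Clifford $g$ is implemented by a fixed sequence of stages, called its *gadget*. Without noise, and for any input, the gadget measures the generators on its input, leaves its output in a joint eigenstate of them, and acts as $g$ on $\mathcal H_L$ up to a Pauli byproduct. The incoming eigenvalues, the outgoing eigenvalues and the byproduct are fixed affine functions of its record over $\mathbb F_2$. Byproducts are tracked in software. Two further gadgets prepare the logical state $|0^k\rangle$ and read out the logical $Z$ basis. The readout may report only some of the generators.

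A *detector* is an affine function of the record that vanishes without noise. Each detector either is internal to one gadget, or compares the outgoing value of a generator in one gadget with its incoming value in the next.

An LRB sequence has steps $t=0,\dots,m+2$. These are the preparation, gates $g_1,\dots,g_m$, the inverse of their product, and the readout. Put $W_t=g_t\cdots g_1$ for $1\le t\le m$, and $W_0=W_{m+1}=W_{m+2}=1$.

A *fault configuration* $f$ inserts a Pauli before each location, and $\operatorname{supp}f$ is the set of locations where this Pauli is nontrivial. Propagating the Paulis through the circuit gives definite detector values $\partial f$ and a definite logical outcome $\lambda(f)\in\mathbb F_2^k$, both linear in $f$. The faults in step $t$ flip only detectors inside that step and at its two interfaces, and they leave a logical Pauli error $\ell_t(f)$. These effects are determined by the gadget used in step $t$. For $a\in\mathbb F_2^k$,

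$$a\cdot\lambda(f)=\sum_t\big\langle W_tZ^aW_t^\dagger,\ \ell_t(f)\big\rangle \pmod 2. \tag{1}$$

The *decoder* receives all detector values at the end of the experiment. Each nontrivial Pauli at each location of a gadget has a fixed weight, which need not reflect the true noise. The decoder finds the configuration $c$ of least total weight that explains the detectors, and adds $\lambda(c)$ to the outcome. Ties are broken lexicographically, using the order of the steps and a fixed order within each gadget. Minimum-weight matching for the surface code [5] is of this type.

We make three assumptions, for every gate sequence.

**(H1) Bounded degree.** Call two locations *adjacent* if some detector is sensitive to faults at both. There is an integer $\Delta\ge2$ such that each location has at most $\Delta$ neighbors, all at most $\Delta$ stages away. Each stage has at most $\Delta$ gate layers, and all decoder weights lie in $[1,\Delta]$.

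**(H2) Circuit distance.** There is an integer $d\ge1$ such that $\partial f=0$ and $|\operatorname{supp}f|<d$ imply $\lambda(f)=0$.

**(H3) Weak local noise.** Each location $x$ is preceded by a channel $\mathcal N_x$ on its qubits, with $\|\mathcal N_x-\mathrm{id}\|_\diamond\le\eta$. The channel may depend on the gadget, on the location within it and, at a random Pauli gate, on the Pauli drawn.

Preparation errors are part of the noise on the first gate layer. Two-qubit crosstalk can be placed on two-qubit idles. Because (H3) lets the noise depend on the Pauli drawn, the usual exact twirling argument [19] does not apply.

Let $N$ bound the number of locations in a gadget, and let every gate gadget have at least $\tau$ stages. Define

$$b=1+\lceil 2\Delta d/\tau\rceil . \tag{2}$$

Thus $b=O(1)$ with $\Omega(d)$ rounds per gate, and $b=O(d)$ with one round per gate.

Since the gates are decoded jointly, we define the logical channel for a whole circuit. Encode perfectly and apply a perfect layer of random Paulis. Run $m$ noisy gadgets for uniformly random gates, and measure the generators perfectly. Then decode, correct, and undo the tracked Paulis and the ideal gates. Averaging over gates and records gives a channel $\Lambda_L^{(m)}$ on $\mathcal H_L$, with average fidelity

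$$\bar F(m)=\int \mathrm d\psi\,\langle\psi|\Lambda_L^{(m)}(|\psi\rangle\langle\psi|)|\psi\rangle . \tag{3}$$

This is the quantity we want to learn. Measuring it directly would require perfect encoding and readout.

## 3 Logical Randomized Benchmarking Without a Syndrome Reset

For each sequence length $m$, the protocol is as follows.

1. Repeat the following $L$ times, with fresh randomness each time.
   1. Draw $g_1,\dots,g_m$ uniformly from the $k$-qubit Clifford group.
   2. Run the gadgets for the preparation, the $m$ gates, the inverse and the readout, including their random Pauli gates. Apply no recovery operation.
   3. Decode the full record, and note whether the corrected outcome is $0^k$.
2. Let $\bar q(m)$ be the fraction of runs with outcome $0^k$.

Write $F_L(m)=\mathbb E[\bar q(m)]$.

**Theorem.** *For each $\Delta$ there are constants $\eta_0,\gamma>0$ with the following property. Assume (H1)–(H3), and suppose that*

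$$\theta:=bN(\eta/\eta_0)^{\gamma d}<1 .$$

*Then there are numbers $A_L$, $\bar A_L$ and $p_L$ such that, for all $m\ge1$,*

$$\Big|F_L(m)-A_Lp_L^m-\frac1D\Big|\le\theta^{\lceil m/b\rceil}, \tag{4}$$

$$\Big|\bar F(m)-\bar A_Lp_L^m-\frac1D\Big|\le\theta^{\lceil m/b\rceil}. \tag{5}$$

*Both $A_L$ and $\bar A_L$ are within $\theta$ of $1-1/D$, and $1-\theta/b\le p_L\le1$. The decay constant is independent of the preparation and the readout, and equals*

$$p_L=\lim_{m\to\infty}\frac{D\bar F(m+1)-1}{D\bar F(m)-1}. \tag{6}$$

For fixed $\eta<\eta_0$ and gadgets of size polynomial in $d$, we have $\theta=e^{-\Omega(d)}$. The correction in Eq. (4) is then $e^{-\Omega(d+m)}$ with one round per gate, and $e^{-\Omega(dm)}$ with $\Omega(d)$ rounds per gate.

Equation (6) replaces the single-gate formula $p_L=(D\bar F(1)-1)/(D-1)$ of Ref. [1]. The two agree when the logical channels of successive gates compose. In general, only Eq. (6) accounts for failures caused jointly by faults in different gadgets.

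The proof has three parts. First, we rewrite each random Pauli gate as a teleportation. This turns the coherent noise into an exactly equivalent distribution of Pauli faults, which is correlated but sparse. Second, we divide the sequence into blocks of $b$ gates. Deleting the faults in a block rarely changes the decoded outcome, and a block whose record is ignored almost erases its input. Third, these two facts give an exact renewal equation for the signal. Its generating function has a single pole in a large disc, and that pole determines $p_L$.

The theorem also gives an estimator with multiplicative precision, as in physical RB [25]. Choose $m$ with $p_L^m\in[1/4,1/2]$, and set

$$\hat z=\frac{D\bar q(m)-1}{D-1},\qquad \hat p_L=\hat z^{1/m}.$$

The theorem gives $|\mathbb E\hat z-p_L^m|\le4\theta$. Hoeffding's inequality gives $|\hat z-\mathbb E\hat z|\le\delta$ except with probability $2e^{-L\delta^2/2}$. If $\delta+4\theta\le1/8$, taking logarithms yields

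$$\left|\frac{\ln\hat p_L}{\ln p_L}-1\right|\le12(\delta+4\theta).$$

The number of sequences is therefore independent of the code and of the logical error rate. Their length must grow as the inverse of that rate.

## 4 Scope of the Theorem

### 4.1 One round per transversal gate is enough

Consider the triangular color code of code distance $d_0$, for which every single-qubit logical Clifford is transversal [26]. Let each gate gadget be a single stage, consisting of the transversal gate and one round of syndrome extraction with one ancilla per generator. The preparation is $|0\rangle^{\otimes n}$ followed by one round, and the readout is transversal. Then (H1) holds with constant $\Delta$, and $N=O(d_0^2)$.

To check (H2), note that a fault spreads to a bounded number of data qubits within its own stage. Later stages do not enlarge this support. Hence $f$ flips at most $C|\operatorname{supp}f|$ readout bits, for a constant $C$.

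The gates compose to the identity, so each $Z$ generator at the readout traces back to the same generator in the preparation, where its value is deterministic. Its parity in the readout is therefore a sum of detectors. If $\partial f=0$, the flipped bits satisfy all the $Z$ checks, and they can change the logical outcome only if there are at least $d_0$ of them. So (H2) holds with $d=\lceil d_0/C\rceil$, and the theorem applies to this family.

The proof also covers memory experiments, in which every $g_t$ is the identity. It shows that each logical observable $Z^a$ has expectation $A_ap_a^m$, up to an error $\theta^{\lceil m/b\rceil}$. For Pauli noise that is independent of the Paulis drawn, the random Paulis do not affect the statistics and can be replaced by idles. Below threshold, this extends the exponential decay of Ref. [10] to minimum-weight decoding of the full history.

### 4.2 Without the random Paulis the decay can fail

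Coherent errors interfere in a way that depends on the signs of the stabilizers [27, 28]. If recovery is done in software and no random Paulis are applied, those signs can persist indefinitely. The following example has phase noise only and uses a code that protects against it.

Take $d\ge5$ odd, and $d$ pairs of qubits $(i,i')$. The generators are $Z_iZ_{i'}$ and $X_iX_{i'}X_{i+1}X_{(i+1)'}$, so the distance against phase errors is $d$. Prepare $|+\rangle^{\otimes2d}$ and measure the generators. This fixes the logical operator $X_1X_{1'}$ and gives the $Z_iZ_{i'}$ independent, uniformly random signs.

Each gate step applies a perfect gate $g\otimes1$ on $\mathcal H_L\otimes\mathcal H_S$, then the noise $e^{\mathrm i\chi(Z_i+Z_{i'})}$ on the pairs $i\le d-1$, and then a perfect measurement of the generators. The readout is perfect. Take any $0<\chi<\pi/8$.

The signs of the $Z_iZ_{i'}$ never change. A pair with sign $-1$ is unaffected by the noise, and a pair with sign $+1$ undergoes $e^{2\mathrm i\chi Z_i}$. Distinct error patterns on the first $d-1$ pairs have distinct syndromes. So in each step, each affected pair suffers an independent phase flip with probability $q=\sin^22\chi$.

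With $j$ affected pairs, majority decoding of a step fails with probability $\varepsilon_j=\Pr[\mathrm{Bin}(j,q)\ge(d+1)/2]$. The resulting logical Pauli flips the outcome with probability $2/3$ in each of the $m$ random steps, and with certainty in the inversion step. Therefore

$$F_L(m)=\frac12+\frac12\sum_{j=0}^{d-1}2^{1-d}\binom{d-1}{j}(1-2\varepsilon_j)\Big(1-\frac43\varepsilon_j\Big)^m .$$

Here $\varepsilon_j=0$ for $j\le(d-1)/2$, and $\varepsilon_j$ increases strictly after that. The curve contains $(d-1)/2$ distinct decay constants below $1$, and it never falls below $3/4$. This holds however small $\chi$ is and however large $d$ is.

With a layer of random Paulis before each step, the signs are drawn afresh. Each of the first $d-1$ pairs then flips independently with probability $q/2$, and the decay is a single exponential.

## 5 Conclusion

Below a constant physical noise threshold, LRB with Pauli frame randomization yields a single exponential, and its decay constant measures the logical fidelity per gate. This requires neither a syndrome reset nor gate-independent noise, and it holds when the entire experiment is decoded at once.

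The result has limits. Our $\eta_0$ is not optimized and lies far below experimental error rates. The gadgets must be non-adaptive stabilizer circuits, and the preparation and readout must be fault tolerant. We do not treat leakage, drift, or physical environments with memory. It remains open whether Eq. (4) holds up to the decoder's true threshold, and whether it holds for maximum-likelihood decoding. The choice of decoder enters the proof only in Appendix A.2.

## Appendix: The Derivation of the Decay Law

Section A.1 replaces the noise by random Pauli faults. Sections A.2 and A.3 bound the memory of the decoder and of the qubits. Section A.4 derives the renewal equation, and Section A.5 solves it.

### A.1 Effective Pauli faults

Fix the gadgets used in the experiment. Let $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$, and put $|P\rangle=(P\otimes1)|\Phi\rangle$ for $P\in\{1,X,Y,Z\}$. The teleportation identity reads

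$$\frac12\sum_P|P\rangle_{12}\otimes P|\psi\rangle_3=|\psi\rangle_1\otimes|\Phi\rangle_{23}. \tag{A1}$$

The left side is a random Pauli gate whose label is stored in qubits 1 and 2. The right side shows that this gate moves its input into qubit 1 and emits half of a fresh Bell pair. We call qubit 2 the *reference* of the emitted qubit. The *purified circuit* uses the isometry (A1) for every random Pauli gate and postpones all measurements.

We must include the noise on these gates. By conjugation, we can place it after the gate, where we call it $\mathcal N_P$. Its entanglement fidelity satisfies $F_e\ge1-\eta/2$. Choose Kraus operators $K_i$ such that only $K_0$ has nonzero trace, with $\operatorname{Tr}K_0=2\sqrt{F_e}$. The isometry $V_P=\sum_iK_i\otimes|i\rangle$ then obeys

$$\|V_P-1\otimes|0\rangle\|_\infty^2\le\|V_P-1\otimes|0\rangle\|_2^2=4-4\sqrt{F_e}\le2\eta .$$

In the purified circuit we apply $\sum_P|P\rangle\langle P|\otimes V_P$ and discard the environment. This is a channel on qubits 1, 2 and 3 within diamond distance $2\sqrt{2\eta}\le3\sqrt\eta$ of the identity. Measuring the labels and the postponed outcomes at the end reproduces the real experiment.

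Assign qubit 1 to the stage that ends with the gate, and the reference to the next stage. Each stage then owns the references of its incoming qubits and all the outputs of its Clifford circuit. Without noise, the final state is a product over stages. Each factor is that stage's Clifford circuit applied to halves of Bell pairs and to ancillas in $|0\rangle$.

Let $f$ range over the fault configurations on the first gate layer of each stage that put any Pauli on each incoming qubit, and $1$ or $X$ on each ancilla. The corresponding final states $|\Psi_f\rangle$ form an orthonormal basis, which is a product of bases for the individual stages. From now on, $f$ denotes the random outcome of measuring the *noisy* purified circuit in this basis.

**Lemma 1.** *(i) In the real experiment, the detectors and the logical outcome before decoding have the same joint distribution as $(\partial f,\lambda(f))$.*

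*(ii) There is a $\kappa$ depending only on $\Delta$ such that, if $3\kappa\sqrt\eta\le1$, every set $Y$ of locations satisfies*

$$\Pr[Y\subseteq\operatorname{supp}f]\le\bar\eta^{|Y|},\qquad \bar\eta:=(3\kappa\sqrt\eta)^{1/\kappa^2}.$$

*This remains true if the incoming qubits and their references are replaced by a fixed state at the start of some stages that contain no location of $Y$.*

*Proof.* (i) Reading the record of $|\Psi_f\rangle$ reproduces the circuit with Pauli faults $f$, so it yields $(\partial f,\lambda(f))$ with certainty. The projector onto given detector and outcome values is therefore the sum of $|\Psi_f\rangle\langle\Psi_f|$ over the $f$ with those values. Hence the two distributions agree in every state.

(ii) A Pauli inserted inside a stage is equivalent to a Pauli at the start of that stage, supported in its backward light cone. The same holds for a Pauli on qubit 1 of (A1). A Pauli on qubit 2 or 3 is equivalent to a Pauli on one incoming qubit of the next stage.

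So each first-layer location $y$ has a set $B_y$ of noise locations that can affect the entry $f_y$. Since stages have bounded depth, there is a $\kappa$ such that $|B_y|\le\kappa$ and each noise location lies in at most $\kappa$ of these sets. We may assume that $Y$ contains only first-layer locations. Greedily choose $Y'\subseteq Y$ with $|Y'|\ge|Y|/\kappa^2$ such that the sets $B_y$, $y\in Y'$, are disjoint.

The probability is multilinear in the noise maps. When arbitrary maps are substituted for them, its absolute value is at most the product of their diamond norms. It vanishes if all the maps in one $B_y$ are the identity: expanding the remaining maps in Paulis then produces only states with $f_y=0$.

For each $y\in Y'$, write the product of the noise maps in $B_y$ as the identity plus a telescoping sum of at most $\kappa$ terms. Each of these terms has one factor $\mathcal N_x-\mathrm{id}$, and its other factors are channels. The identity contributes nothing, so the probability is at most $(3\kappa\sqrt\eta)^{|Y'|}$.

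A replacement at the start of a stage is a channel whose Pauli expansion affects only the entries of that stage. It therefore leaves the argument unchanged. ∎

### A.2 Deleting the faults in a block

Fix $a\ne0$, and let $z_m=\mathbb E(-1)^{a\cdot\lambda(f+c)}$, where $c$ is the decoder's output. By Lemma 1 and Fourier inversion,

$$F_L(m)=\frac1D+\frac1D\sum_{a\ne0}z_m . \tag{A2}$$

Write $m=r+bJ+r'$, with $b\le r\le2b$, $J\ge0$ and $r'\in\{1,2\}$. Block $0$ consists of steps $0,\dots,r$. The *bulk* blocks $1,\dots,J$ have $b$ steps each, and block $J+1$ consists of the remaining $r'+2$ steps. Every block has at most $3bN$ locations. If $m\le b$, we instead treat the whole experiment as a single block, which obeys the same bound.

For a set $T$ of blocks, let $X_T$ be its set of locations and let $f_T$ be the restriction of $f$ to $X_T$. Let $c_T$ be the decoder's preferred configuration among those supported in $X_T$ with $\partial c_T=\partial f_T$. Define

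$$\sigma(T)=(-1)^{a\cdot\lambda(f_T+c_T)},\qquad \phi(S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\sigma(T).$$

A *run* of $S$ is a maximal set of consecutive blocks in $S$. Different runs share no detectors, so both $\sigma$ and $\phi$ factor over runs. Möbius inversion gives

$$z_m=\sum_S\mathbb E\prod_{\text{runs }I\text{ of }S}\phi(I). \tag{A3}$$

Clearly $|\phi(I)|\le2^{|I|}$. By Eq. (1) and $g_t=W_tW_{t-1}^{-1}$, the value $\phi(I)$ depends only on $f_I$ and on the $W_t$ for the steps of $I$ and the step before it.

Let $\alpha=1/(1+2\Delta)$. A *witness* is a connected set $K$ of locations with $|K|\ge d$ and $|K\cap\operatorname{supp}f|\ge\alpha|K|$.

**Lemma 2.** *If $\phi(S)\ne0$, then $X_S$ contains pairwise disjoint witnesses of total size at least $|S|d/6$.*

*Proof.* It suffices to treat a single run $S$. We use the following exchange property. If $K\subseteq X_T$, then $c_T|_K$ is the decoder's preferred configuration among those on $K$ with the same detector values. Otherwise we could improve $c_T$ by changing it on $K$.

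We first show that every block of $S$ meets a witness contained in $X_S$. Suppose that block $j$ does not. Take any $T\subseteq S$ containing $j$, and put $T'=T\setminus\{j\}$. Let $K$ be a connected component of

$$\operatorname{supp}f_T\cup\operatorname{supp}c_T\cup\operatorname{supp}c_{T'} .$$

Different components share no detectors, so $(f_T+c_T)|_K$ and $(f_{T'}+c_{T'})|_K$ both trigger no detectors. Apply the exchange property to $c_T$ on $K$, and to $c_{T'}$ on $K\cap X_{T'}$, comparing each with the corresponding restriction of $f$. Each correction then occupies at most $\Delta|K\cap\operatorname{supp}f|$ locations of $K$. Hence

$$|K|\le(1+2\Delta)\,|K\cap\operatorname{supp}f| .$$

If $|K|<d$, both restrictions have $\lambda=0$ by (H2). If $|K|\ge d$, then $K$ is a witness, so it misses block $j$. In that case $f_T|_K=f_{T'}|_K$, and the exchange property forces $c_T|_K=c_{T'}|_K$. Summing over components gives $\sigma(T)=\sigma(T')$. The terms of $\phi(S)$ then cancel in pairs, which is a contradiction.

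The blocks met by a witness form an interval. Choose a minimal family of witnesses whose intervals cover $S$, and order them by left endpoint. By minimality, intervals whose positions in this order differ by two or more are disjoint. Either the odd-numbered or the even-numbered intervals therefore form a disjoint family of total length at least $|S|/2$.

A bulk block has at least $\Delta d$ stages. By (H1), a connected set with locations on both sides of it has at least $d$ locations inside it. So a witness meeting $h$ blocks has size at least $d\max(1,h-2)\ge dh/3$. ∎

Define

$$\zeta=8e\Delta\bar\eta^{\alpha},\qquad \xi=\max\{e\,\zeta^{d/12},\ 2N(2^{\Delta+1}\eta)^d\},\qquad \vartheta=4\sqrt\xi .$$

Here $\zeta$ is a constant times a positive power of $\eta$, and $d\ge1$. So for any absolute constant $C_0\ge24$, we can choose $\gamma$ and $\eta_0$, depending only on $\Delta$, such that $\theta<1$ implies

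$$3\kappa\sqrt\eta\le1,\qquad bN\zeta^{d/2}\le1,\qquad C_0\vartheta\le\theta. \tag{A4}$$

We assume these inequalities from now on. In particular, $\zeta\le1$, $\xi\le1$ and $\vartheta\le1/24$.

**Lemma 3.** *For any fixed gates, $\Pr[\phi(S)\ne0]\le\xi^{|S|}$.*

*Proof.* Let $K_1,K_2,\dots$ be disjoint connected sets of total size at least $|S|d/6$. Apply Lemma 1(ii), with a union bound over the faulty subset of each $K_i$. The probability that all of them are witnesses is at most

$$\prod_i(2\bar\eta^\alpha)^{|K_i|}\le\zeta^{|S|d/12}\prod_i\Big(\frac{\sqrt\zeta}{4e\Delta}\Big)^{|K_i|}.$$

In a graph of maximum degree $\Delta$, at most $(e\Delta)^s$ connected sets of size $s$ contain a given vertex [29]. Summing the last product over all families of connected subsets of $X_S$ of size at least $d$ therefore gives at most

$$\exp\Big[3bN|S|\sum_{s\ge d}(\sqrt\zeta/4)^s\Big]\le\exp\big[bN|S|\zeta^{d/2}\big]\le e^{|S|}.$$

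The claim now follows from Lemma 2. ∎

### A.3 Loss of memory across a block

The variables $W_1,\dots,W_m$ are independent and uniform, so we may draw them in place of the gates. After step $t$, the purified circuit passes on three things: the classical value $W_t$, the code qubits, and their references. Call these the *interface*.

The entries of $f$ in a block are measured on qubits that later blocks never touch. Each block is therefore an instrument on the interface, and it reports its entries of $f$ together with the $W_t$ it used. Let $\mathcal M$ be the channel obtained by ignoring this report. It is the same for all bulk blocks.

**Lemma 4.** *For all interface states $\rho$ and $\rho'$, we have $\|\mathcal M(\rho)-\mathcal M(\rho')\|_1\le\xi$.*

*Proof.* Condition on the $W_t$ drawn in the block, which are independent of the input. After the first step of the block, the input can influence the output only through the state of the code qubits. By Eq. (2), more than $d$ stages remain. Consider the first $d$ of them.

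The label registers of their random Pauli gates are discarded. Each such gate therefore acts as a qubit channel within diamond distance $\eta$ of the completely depolarizing channel $\mathcal D$. Its normalized Choi matrix has all eigenvalues at least $1/4-\eta/2$, so it equals $(1-2\eta)\mathcal D+2\eta\,\mathcal E$ for some channel $\mathcal E$.

Call each gate *open*, independently with probability $2\eta$, when it acts as $\mathcal E$. A gate that is not open discards its input and emits a fixed state. At most $N2^{\Delta d}$ sequences of Pauli gates, one from each of the $d$ stages, are joined to the input by a directed path of wires. So a fully open path exists with probability at most $N(2^{\Delta+1}\eta)^d$. If there is none, the state after these stages is independent of the input. The claim follows by convexity. ∎

### A.4 The renewal equation

Let $\rho_*$ be the maximally mixed interface state, with $W$ uniform, and put $\omega=\mathcal M(\rho_*)$. Write

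$$\mathcal M=\mathcal P+\mathcal B,\qquad \mathcal P(\rho)=\operatorname{Tr}(\rho)\,\omega .$$

By Lemma 4, $\mathcal B$ multiplies the trace norm of a Hermitian operator by at most $\xi$. Block $0$ ends with $b$ random steps, so its output, with the report ignored, is $\omega$ plus an operator of trace norm at most $\xi$. We call these its $\mathcal P$ and $\mathcal B$ parts. Block $J+1$, with the report ignored, is the trace, which we count as $\mathcal P$.

For a run $I$, let $\mathcal F_I$ be the composition of its instruments, summed over reports with weight $\phi(I)$. It multiplies the trace norm of a Hermitian operator by at most $2^{|I|}$.

Each term of Eq. (A3) is a composition of maps $\mathcal F_I$ and $\mathcal M$. Expanding every $\mathcal M$ expresses $z_m$ as a sum over labelings of the blocks by $\mathcal F$, $\mathcal B$ or $\mathcal P$. Call a maximal string of consecutive blocks not labeled $\mathcal P$ a *rod*. Since $\mathcal P$ has rank one, each term is a product of real numbers, one for each rod.

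Sum over the labelings inside each rod. A rod of $h$ bulk blocks then has a weight $w_h$ that is independent of its position. A rod containing block $0$ but not block $J+1$ has weight $w^{\rm in}_h(r)$. A rod containing block $J+1$ but not block $0$ has weight $w^{\rm out}_h(r')$. None of these weights depends on $J$. The rod containing all $J+2$ blocks has a weight $w^{\rm all}$.

**Lemma 5.** *Every rod of $h$ blocks has weight at most $\vartheta^h$ in absolute value.*

*Proof.* Consider a labeling with $u$ blocks of type $\mathcal B$ and $v=h-u$ blocks of type $\mathcal F$. The norm bounds above show that it contributes at most $\xi^u2^v$.

For a second bound, write each $\mathcal B$ as $\mathcal M-\mathcal P$, and do the same for block $0$. Recall that $\mathcal P$ replaces the interface by $\rho_*$ and then runs a bulk block. Each of the $2^u$ resulting terms is therefore $\pm\mathbb E\,\phi(S)$ in a purified circuit with replacements outside $S$, where $S$ is the set of $\mathcal F$ blocks.

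Lemma 1(ii) allows these replacements. The gadgets and the $W_t$ of each run occur in some LRB sequence, so (H1), (H2) and Lemma 2 apply to each run. Thus Lemma 3 holds for these circuits, and the labeling contributes at most $2^u2^v\xi^v$.

The smaller of the two bounds is at most $2^h\xi^{h/2}$, and there are at most $2^h$ labelings. ∎

Define

$$Q(x)=1-x-\sum_{h\ge1}w_hx^{h+1},$$

$$G_r(x)=1+\sum_{h\ge1}w_h^{\rm in}(r)x^h,\qquad H_{r'}(x)=1+\sum_{h\ge1}w_h^{\rm out}(r')x^h .$$

A labeling with at least one $\mathcal P$ decomposes uniquely into four parts:

1. an initial rod, possibly empty;
2. the first $\mathcal P$;
3. a sequence of units, each either a lone $\mathcal P$ or a bulk rod followed by a $\mathcal P$;
4. a final rod, possibly empty.

Counting every block except the first $\mathcal P$ with a factor $x$, we obtain the exact formula

$$z_{r+bJ+r'}=w^{\rm all}+[x^{J+1}]\,\frac{G_r(x)H_{r'}(x)}{Q(x)}, \tag{A5}$$

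where $[x^n]$ extracts the coefficient of $x^n$.

### A.5 Proof of the theorem

**The pole.** By Lemma 5, the three series converge for $|x|<1/\vartheta$. Let $R=1/(4\vartheta)\ge6$. On the circle $|x|=R$,

$$|Q(x)-(1-x)|\le R/3<|1-x|,\qquad |Q(x)|\ge R/2,\qquad |G_r(x)|,\ |H_{r'}(x)|\le4/3 .$$

By Rouché's theorem, $Q$ has exactly one zero $x_0$ in $|x|<R$, and it is simple. It is real because $Q$ has real coefficients. On the circle $|x-1|=2\vartheta$,

$$|Q(x)-(1-x)|\le\frac{\vartheta|x|^2}{1-\vartheta|x|}<2\vartheta ,$$

so $|x_0-1|<2\vartheta$. Consequently $G_r(x_0)$, $H_{r'}(x_0)$ and $-Q'(x_0)$ are all positive and equal to $1+O(\vartheta)$. All implied constants in this section are absolute.

Express the coefficient in Eq. (A5) as a contour integral, and move the contour to $|x|=R$. With $C_{r,r'}=-G_r(x_0)H_{r'}(x_0)/Q'(x_0)$, this gives

$$\big|z_{r+bJ+r'}-C_{r,r'}\,x_0^{-(J+2)}\big|\le\vartheta^{J+2}+\tfrac{32}{9}R^{-(J+2)}\le4(4\vartheta)^{J+2}. \tag{A6}$$

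**Removing the block structure.** Since $4\vartheta x_0<1$, Eq. (A6) implies

$$C_{r,r'}=\lim_{J\to\infty}x_0^{J+2}\,z_{r+bJ+r'} .$$

The signal does not depend on how the sequence is divided into blocks. Hence $C_{r+1,1}=C_{r,2}$ for $b\le r<2b$, and $C_{2b,1}=C_{b,1}/x_0$.

Put $p=H_2(x_0)/H_1(x_0)>0$. The product form of $C_{r,r'}$ gives $C_{r+1,1}=p\,C_{r,1}$, and therefore $p^b=1/x_0$. So $p$ is determined by the bulk weights alone, and $p\ge(1+2\vartheta)^{-1/b}\ge1-2\vartheta/b$.

For $m>b$, write $m=r+bJ+1$ with $b\le r<2b$, so that $J+2=\lceil m/b\rceil$. With $A=C_{b,1}\,p^{b-1}=1+O(\vartheta)$, Eq. (A6) becomes

$$|z_m-Ap^m|\le4(4\vartheta)^{\lceil m/b\rceil}. \tag{A7}$$

Since $|z_m|\le1$ and $A>0$, we have $p\le1$.

For $m\le b$ the experiment is a single block, and Lemma 3 gives $|z_m-1|\le2\xi$. Also $Ap^m=1+O(\vartheta)$, so $|z_m-Ap^m|=O(\vartheta)$. Taking $C_0$ large enough in Eq. (A4), we conclude that for all $m\ge1$,

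$$|z_m-Ap^m|\le\theta^{\lceil m/b\rceil},\qquad |A-1|\le\theta,\qquad 1-\theta/b\le p\le1. \tag{A8}$$

Up to this point the gates could have been drawn uniformly from any subgroup of the Clifford group. The trivial subgroup gives the statement about memory experiments in Section 4.1.

**Independence of the observable.** In a bulk weight, replace every $W_t$ by $W_tV$, for a fixed Clifford $V$. This preserves $\rho_*$, the distribution of the $W_t$, and all the gates. By Eq. (1), its only effect is to replace $Z^a$ by $VZ^aV^\dagger$. The Clifford group acts transitively on the nontrivial Paulis, so the $w_h$, and hence $p$, are the same for all $a\ne0$. Set $p_L=p$ and $A_L=D^{-1}\sum_{a\ne0}A$. Equations (A2) and (A8) now give Eq. (4) and the stated bounds on $A_L$ and $p_L$.

**The logical fidelity.** Modify the two ends of the experiment. Let step $0$ draw a uniformly random Clifford $W_0$, encode $W_0|0^k\rangle$ perfectly, and apply a perfect layer of random Paulis. Put $W_t=g_t\cdots g_1W_0$. After step $m$, measure the generators, undo $W_m$ and read out, all perfectly. Stabilizer states form a 2-design, so the survival probability of this experiment is $\bar F(m)$.

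The perfect steps are noiseless Clifford stages, and their depth plays no role in Lemma 1. The entries of $f$ for the first of them vanish. The entries for the last are Paulis on its incoming qubits, and we regard these as faults at the final random Pauli gates, which lie in block $J+1$. Assumptions (H1) and (H2) are inherited, because the $m$ noisy gadgets with these $W_t$ form part of an LRB sequence.

The preceding argument therefore applies, with different end weights and the same bulk weights. This proves Eq. (5) with the same $p_L$, together with the bound on $\bar A_L$. Finally, $4\vartheta<p_L^b$, so the error in Eq. (A7) is $o(p_L^m)$. Since $\bar A_L>0$, Eq. (6) follows. ∎
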